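\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{C_k}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\kFU}{$\kappa$-Fr\'echet--Urysohn}

\title[Ascoli locally convex spaces]{The Ascoli and $\kappa$-Fr\'echet--Urysohn properties for locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize all weakly Ascoli locally convex spaces. A space $E$ is weakly Ascoli iff it is weakly \kFU{} iff its strong dual satisfies a condition on sequences of polytopes. Such a space always carries its weak topology. This removes the barrelledness assumption from a theorem of Gabriyelyan and replaces its necessary conditions by a criterion. For a space with a bounded non-precompact set, we prove that the Ascoli property implies quasibarrelledness, and that it is equivalent to the \kFU{} property if the $o$-tightness is countable. The last assumption cannot be dropped: we construct in ZFC a locally compact space $X$ such that $\CC(X)$ is Ascoli but not \kFU.
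\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$, let $C_p(X)$ and $\CC(X)$ be the space of continuous real functions on $X$ with the pointwise and the compact-open topology, respectively. The space $X$ is \emph{Ascoli} if all compact subsets of $\CC(X)$ are equicontinuous (see \cite{BG} and \cite[Lemma 2.2]{Gab}). It is \emph{sequentially Ascoli} if all convergent sequences in $\CC(X)$ are equicontinuous (see \cite{Gab-seq}). It is \emph{\kFU} if each point in the closure of an open set $U$ is the limit of a sequence from $U$. We have
\begin{equation}\label{e:impl}
\text{\kFU}\ \Longrightarrow\ \text{Ascoli}\ \Longrightarrow\ \text{sequentially Ascoli},
\end{equation}
where the first implication is \cite[Theorem 2.5]{Gab-B1}. Neither implication can be reversed in general.

A locally convex space (lcs) $E$ is \emph{weakly Ascoli} if $E_w:=(E,\sigma(E,E'))$ is Ascoli. Gabriyelyan, K\c{a}kol and Plebanek \cite{GKP} showed that no infinite-dimensional Banach space is weakly Ascoli, and Banakh \cite[Theorem 6.1.1]{Banakh} described the weakly Ascoli metrizable spaces. Our starting point is the following theorem. We number the results of \cite{Gab} as in the preprint of November 2016.

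\begin{theorem}[{\cite[Theorem 1.5]{Gab}}]\label{t:old}
Let $E$ be a weakly Ascoli lcs which is $c_0$-barrelled, that is, weak$^*$ null sequences in $E'$ are equicontinuous. Then weak$^*$ bounded subsets of $E'$ are finite-dimensional, $E=E_w$, and $E$ is isomorphic to a dense subspace of a power of $\IR$.
\end{theorem}

An exact criterion is known for the spaces $C_p(X)$. Sakai \cite{Sakai-p} proved that $C_p(X)$ is \kFU{} iff $X$ has the \emph{property $(\kappa)$}: each sequence of pairwise disjoint finite subsets of $X$ has a subsequence whose terms have a point-finite family of open neighborhoods. By \cite{GGKZ,Gab-B1,Gab-seq}, the three properties in \eqref{e:impl} coincide for $C_p(X)$. Recent work on \kFU{} topological vector spaces and their subgroups can be found in \cite{GOR,LRS}.

Our main result gives a criterion for an arbitrary lcs. By a \emph{polytope} we mean the convex hull of a nonempty finite set.

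\begin{theorem}\label{t:main}
For an lcs $E$ the following assertions are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $E_w$ is sequentially Ascoli;
\item[{\rm(ii)}] $E_w$ is Ascoli;
\item[{\rm(iii)}] $E_w$ is \kFU;
\item[{\rm(iv)}] if $\{P_n\}_{n\in\NN}$ are polytopes in $E'$ and each $\beta(E',E)$-neighborhood of zero meets all but finitely many $P_n$, then some polytope meets every $P_n$.
\end{enumerate}
If {\rm(i)--(iv)} hold, then $\beta(E',E)$-bounded subsets of $E'$ are finite-dimensional, $E=E_w$, and $E$ is isomorphic to a dense subspace of a power of $\IR$.
\end{theorem}

This contains Theorem \ref{t:old}. Indeed, if $E$ is $c_0$-barrelled and $\{\chi_n\}$ is weak$^*$ bounded, then $\{\chi_n/n\}$ is equicontinuous and hence strongly bounded. In general one has to use strongly bounded sets, as the space of finitely supported vectors in $\IR^\w$ shows. One-point polytopes do not suffice in (iv): the conclusions of Theorem \ref{t:old} do not imply the weak Ascoli property, even for barrelled spaces (Example \ref{ex:barrelled}).

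The next corollary extends Corollary 1.6 and Theorems 1.8 and 1.10 of \cite{Gab}.

\begin{corollary}\label{c:weak}
{\rm(i)} A complete lcs is weakly Ascoli iff it is isomorphic to a power of $\IR$.

{\rm(ii)} For a Tychonoff space $X$, the space $\CC(X)$ is weakly Ascoli iff all compact subsets of $X$ are finite and $X$ has the property $(\kappa)$.

{\rm(iii)} If a barrelled or locally complete lcs has an infinite-dimensional bounded subset, then its weak$^*$ dual is not sequentially Ascoli.
\end{corollary}

How much of Theorem \ref{t:main} remains true for topologies that are not weak? Some $k$-spaces must be excluded. The direct sum $\bigoplus_\w\IR$ is a separable $k$-space which is not \kFU{} (see \cite{Gab-B1}). The space $\ell_2$ with the topology of uniform convergence on norm compact sets is a $k$-space, by the Banach--Dieudonn\'e theorem, and is not quasibarrelled. In both examples all bounded sets are precompact.

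A space has \emph{countable $o$-tightness} if, whenever a point lies in the closure of the union of a family of open sets, it lies in the closure of the union of a countable subfamily. Clearly, \kFU{} spaces have this property. So do spaces with the countable chain condition (ccc).

\begin{theorem}\label{t:general}
Let $E$ be an lcs which contains a bounded non-precompact set or an infinite-dimensional metrizable linear subspace. Then:
\begin{enumerate}
\item[{\rm(i)}] $E$ is \kFU{} iff it is sequentially Ascoli and has countable $o$-tightness;
\item[{\rm(ii)}] if $E$ is Ascoli, then it is quasibarrelled.
\end{enumerate}
\end{theorem}

For \kFU{} spaces, quasibarrelledness was proved by Gabriyelyan, Osipov and Reznichenko \cite[Theorem 5.1]{GOR}.

The Ascoli spaces $\CC(X)$ were described for metrizable $X$ in \cite{GKP}, and for paracompact $X$ of point-countable type in \cite{GGKZ}. Sakai \cite{Sakai-k} characterized the \kFU{} spaces $\CC(X)$. His criterion and the next corollary describe the Ascoli spaces $\CC(X)$ for all submetrizable $X$.

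\begin{corollary}\label{c:Ck}
Assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{t:general} hold for $E=\CC(X)$, where $X$ is any Tychonoff space. If $X$ is submetrizable, then the three properties in \eqref{e:impl} are equivalent for $\CC(X)$.
\end{corollary}

These results suggest that every Ascoli space $\CC(X)$ might be \kFU, just as for $C_p(X)$. This is false, so the assumption on the $o$-tightness is needed.

\begin{theorem}\label{t:example}
There is a locally compact space $X$ such that $\CC(X)$ is Ascoli and has uncountable $o$-tightness. In particular, $\CC(X)$ is not \kFU.
\end{theorem}

We do not obtain a description, in terms of an arbitrary $X$, of the Ascoli spaces $\CC(X)$.

Theorem \ref{t:main} and Corollary \ref{c:weak} are proved in Section \ref{s:weak}, and Theorem \ref{t:general} and Corollary \ref{c:Ck} in Section \ref{s:general}. Section \ref{s:example} contains the construction for Theorem \ref{t:example}.

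\section{A characterization of weakly Ascoli spaces}\label{s:weak}

All topological spaces are Tychonoff, all vector spaces are real, and $\NN=\{1,2,\dots\}$. For standard facts about lcs we refer to \cite{Jar}. The absolute polar of a set $B$ is denoted by $B^\circ$.

Call a subset $U$ of an lcs \emph{remote} if each bounded set misses $tU$ for all sufficiently large $t>0$. \emph{A set $U$ which contains no null sequence is remote.} Indeed, if $\{x_j\}$ is bounded, $x_j\in t_jU$ and $t_j\to\infty$, then $\{x_j/t_j\}$ is a null sequence in $U$.

We use the Hahn--Banach theorem in the following form. If a polytope $P\subseteq E'$ misses a weak$^*$ closed absolutely convex set $D\subseteq E'$, then there is $x\in E$ such that
\begin{equation}\label{e:HB}
|\chi(x)|\leq1\ \text{ for all }\chi\in D,\qquad \chi(x)>1\ \text{ for all }\chi\in P.
\end{equation}

\begin{lemma}\label{l:polytope}
Let $E$ satisfy {\rm(iv)} of Theorem \ref{t:main}, and let $P_n$ be polytopes in a linear subspace $F$ of $E'$. Assume that there are linear functionals $a_n$ on $F$ such that $a_n=1$ on $P_n$ and $a_n\to0$ pointwise on $F$. Then there is a bounded set $B\subseteq E$ such that, for infinitely many $n$, some $x_n\in B$ satisfies $\chi(x_n)>1$ for all $\chi\in P_n$.
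\end{lemma}

\begin{proof}
If $Q\subseteq E'$ is a polytope, then $Q\cap F$ is a bounded subset of a finite-dimensional subspace of $F$. Hence $a_n\to0$ uniformly on $Q\cap F$, and $Q$ meets only finitely many $P_n$. By (iv), there is a closed absolutely convex bounded set $B\subseteq E$ such that $B^\circ\cap P_n=\emptyset$ for infinitely many $n$. For these $n$, apply \eqref{e:HB} to $D=B^\circ$ and use that $B^{\circ\circ}=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow from \eqref{e:impl}.

(i)$\Rightarrow$(iv) Let $\{P_n\}$ be as in (iv), and set
\[
\phi_n(x):=\max\Big\{0,\ \min_{\chi\in P_n}\chi(x)\Big\}\qquad(x\in E).
\]
The minimum is attained at a vertex, so $\phi_n$ is weakly continuous. If $B\subseteq E$ is bounded and $\e>0$, then for all large $n$ the set $\e B^\circ$ meets $P_n$, and hence $\phi_n\leq\e$ on $B$. Weakly compact sets are bounded, so $\phi_n\to0$ in $\CC(E_w)$.

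By equicontinuity at zero, there is a nonempty finite set $\Psi\subseteq E'$ such that $\phi_n\leq1$ on $\Psi^\circ$ for all $n$. The polytope $\conv(\Psi\cup-\Psi)$ meets every $P_n$. Otherwise \eqref{e:HB} would give $x\in\Psi^\circ$ with $\phi_n(x)>1$.

(iv)$\Rightarrow$(iii) Suppose that $E_w$ is not \kFU. By homogeneity, there is an open set $U\subseteq E_w$ which has $0$ in its closure and contains no weakly null sequence. Then $U$ is remote and $0\notin U$.

The space $E_w$ is isomorphic to a dense subspace of a power of $\IR$, so it is ccc. Hence $U$ has a dense subset $U_*$ which is a countable union of basic weakly open sets. Let $\{\chi_k\}_{k\in\NN}$ list the functionals defining these basic sets, and let $F$ be their span. Since $0\in\overline{nU_*}$, we can choose $y_n\in nU_*$ with $|\chi_k(y_n)|<1/n$ for $k\leq n$. Thus $\chi(y_n)\to0$ for every $\chi\in F$.

By the choice of $U_*$, there is a finite set $\Psi_n\subseteq F$ such that
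\begin{equation}\label{e:box}
\{x\in E:\ |\chi(x-y_n)|\leq1\text{ for all }\chi\in\Psi_n\}\subseteq nU.
\end{equation}
As $0\notin nU$, some member of $\Psi_n$ does not vanish at $y_n$. So there is $\xi_n\in F$ with $\xi_n(y_n)=1$. Put
\[
P_n:=\conv\big\{\xi_n\pm(\chi-\chi(y_n)\xi_n):\ \chi\in\Psi_n\big\}.
\]
Each element of $P_n$ takes the value $1$ at $y_n$. Therefore Lemma \ref{l:polytope} applies with $a_n(\chi):=\chi(y_n)$. Let $B$ and $x_n$ be as in that lemma, and set $t_n:=\xi_n(x_n)$. Then
\[
t_n-|\chi(x_n)-t_n\chi(y_n)|>1\qquad(\chi\in\Psi_n).
\]
So $t_n>1$, and $x_n/t_n\in nU$ by \eqref{e:box}. Thus $B$ meets $nt_nU$ for infinitely many $n$, which is impossible since $U$ is remote.

Finally, assume (iv). If a strongly bounded subset of $E'$ contained a linearly independent sequence $\{\chi_n\}$, then the polytopes $P_n=\{\chi_n/n\}$ would violate (iv). So strongly bounded sets are finite-dimensional. In particular, each equicontinuous set lies in a polytope. This means that $E=E_w$, and the last assertion follows.
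\end{proof}

\begin{proof}[Proof of Corollary \ref{c:weak}]
(i) A complete dense subspace of $\IR^\Gamma$ equals $\IR^\Gamma$. Conversely, $\IR^\Gamma$ is weakly Ascoli by \cite[Corollary 1.6]{Gab}.

(ii) By \cite[Proposition 4.7]{Gab}, the space $\CC(X)$ carries its weak topology iff all compact subsets of $X$ are finite, and then $\CC(X)=C_p(X)$. It remains to apply Theorem \ref{t:main} and Sakai's theorem on $C_p(X)$.

(iii) In a barrelled or locally complete space $E$, all bounded sets are $\beta(E,E')$-bounded. Apply Theorem \ref{t:main} to $(E',\sigma(E',E))$.
\end{proof}

Condition (iv) also forces $E$ to have large bounded sets. The next proposition refines a result of \cite[Section 4]{GOR}: a dense subspace of an infinite power of $\IR$ is not \kFU{} if all its bounded sets are finite-dimensional.

\begin{proposition}\label{p:total}
Let $E$ be weakly Ascoli, and let $F$ be the span of a linearly independent sequence $\{\chi_k\}_{k\in\w}$ in $E'$. Then some bounded subset of $E$ separates the points of $F$.
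\end{proposition}

\begin{proof}
For $n\geq2$, define a linear functional $a_n$ on $F$ by $a_n(\chi_k):=n^{-k-1}$, and set
\[
P_n:=\conv\big\{n\chi_0\pm n^{n+2}(\chi_k-n^{-k}\chi_0):\ 1\leq k\leq n\big\}.
\]
Lemma \ref{l:polytope} gives a bounded set $B$ and, for infinitely many $n$, points $x_n\in B$ such that $\chi_0(x_n)>0$ and
\[
\left|\frac{\chi_k(x_n)}{\chi_0(x_n)}-n^{-k}\right|\leq n^{-n-1}\qquad(k\leq n).
\]
If $\chi=\sum_{k=j}^mc_k\chi_k$ with $c_j\neq0$, then $n^j\chi(x_n)/\chi_0(x_n)\to c_j$ along these $n$. So $\chi$ does not vanish identically on $B$.
\end{proof}

\begin{example}\label{ex:barrelled}
\emph{There is a barrelled space which satisfies all the conclusions of Theorem \ref{t:old} and is not weakly Ascoli.}

Let $E$ be a vector space with Hamel basis $\{e_\alpha\}_{\alpha<\mathfrak c}$. It has $\mathfrak c$ linearly independent sequences $s=(x_n)_{n\in\NN}$. Since $\mathfrak c$ has uncountable cofinality, we can assign to them pairwise distinct ordinals $\alpha(s)<\mathfrak c$ such that $s$ lies in the span of $\{e_\beta\}_{\beta<\alpha(s)}$. Choose a linear functional $\lambda_s$ on this span with $\lambda_s(x_n)=n$.

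Define a symmetric bilinear form on $E$ by $\langle e_{\alpha(s)},e_\beta\rangle:=\lambda_s(e_\beta)$ for $\beta<\alpha(s)$, and let all other entries $\langle e_\alpha,e_\beta\rangle$ with $\beta\leq\alpha$ be zero. Then $\langle e_{\alpha(s)},x_n\rangle=n$. Hence the form is nondegenerate and all $\sigma(E,E)$-bounded sets are finite-dimensional. So $(E,\sigma(E,E))$ is barrelled and satisfies the conclusions of Theorem \ref{t:old}. By Proposition \ref{p:total}, it is not weakly Ascoli.
\end{example}

\section{The Ascoli property for general locally convex spaces}\label{s:general}

An indexed family of sets is \emph{compact-finite} if each compact set meets only finitely many of its members. In this section $\theta(t):=\min\{1,\max\{0,t-1\}\}$, so $\theta(t)=0$ for $t\leq1$ and $\theta(t)=1$ for $t\geq2$.

The next lemma builds a fan in the sense of \cite{Banakh} by translating sets along a convergent array. Translations of this kind go back to Nyikos \cite{Nyikos}. Compare also the result of \cite{Gab-LF} that $\ell_2\times\bigoplus_\w\IR$ is not Ascoli.

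\begin{lemma}\label{l:fan}
Let $E$ be as in Theorem \ref{t:general}, and let $U\subseteq E$ be remote. For each $k\in\NN$, let $\Phi_k$ be a family of continuous functions $E\to[0,1]$ which vanish outside $U$ and whose cozero sets form a compact-finite family. Assume that either $E$ is Ascoli, or $E$ is sequentially Ascoli and all $\Phi_k$ are countable. Then $0$ is not in the closure of
\[
A:=\bigcup\big\{\phi^{-1}(1):\ k\in\NN,\ \phi\in\Phi_k\big\}.
\]
\end{lemma}

\begin{proof}
There are points $b_{n,k}\in E$ and continuous seminorms $q_n$ $(n,k\in\NN)$ such that:
\begin{enumerate}
\item[(a)] each neighborhood of zero contains $\{b_{n,k}:k\in\NN\}$ for all large $n$;
\item[(b)] $q_n(b_{n,k}-b_{n,l})\geq5$ whenever $k\neq l$.
\end{enumerate}
Indeed, every non-precompact set contains a sequence which is $5$-separated for some continuous seminorm. If $B$ is bounded and not precompact, we take the $n$th sequence in $\frac1nB$. If $M$ is an infinite-dimensional metrizable subspace, we take it in the $n$th member of a decreasing base at zero of $M$; no such member is precompact.

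For $n,k\in\NN$ and $\phi\in\Phi_k$, set
\[
\psi_{n,k,\phi}(x):=\phi\Big(\frac{x-b_{n,k}}{n}\Big)\cdot\big(1-\theta(q_n(x-b_{n,k}))\big).
\]
We claim that the cozero sets of these functions form a compact-finite family. Let $K$ be compact, and consider the triples $(n,k,\phi)$ for which $\psi_{n,k,\phi}$ does not vanish on $K$.

If infinitely many $n$ occurred, we would have $x_j\in K$ and $n_j\to\infty$ with $x_j-b_{n_j,k_j}\in n_jU$. By (a), the sequence $\{x_j-b_{n_j,k_j}\}$ is bounded, so $U$ would not be remote. For a fixed $n$, only finitely many $k$ occur, by (b). For fixed $n$ and $k$, only finitely many $\phi$ occur, since $\frac1n(K-b_{n,k})$ is compact. This proves the claim.

Therefore the functions $\psi_{n,k,\phi}$ together with $0$ form a compact subset of $\CC(E)$. If all $\Phi_k$ are countable, this set is finite or a convergent sequence. In both cases of the lemma it is equicontinuous. Choose a neighborhood $W$ of zero such that
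\[
|\psi_{n,k,\phi}(x)-\psi_{n,k,\phi}(0)|<1\quad\text{for all }x\in W+W\text{ and all }n,k,\phi.
\]
By (a) and the claim, there is $n$ such that $b_{n,k}\in W$ and $\psi_{n,k,\phi}(0)=0$ for all $k$ and $\phi$.

If $0\in\overline A$, there is $u\in nA\cap W$ with $q_n(u)\leq1$. Take $k$ and $\phi\in\Phi_k$ with $\phi(u/n)=1$. Then $\psi_{n,k,\phi}(u+b_{n,k})=1$, which contradicts the choice of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
(i) Only the sufficiency needs a proof. Suppose that an open set $U$ with $0\in\overline U$ contains no null sequence, so that $U$ is remote. The set $U$ is the union of the interiors of the sets $\phi^{-1}(1)$, where $\phi:E\to[0,1]$ is continuous and vanishes outside $U$. As the $o$-tightness is countable, there are such functions $\phi_k$ $(k\in\NN)$ for which $0$ lies in the closure of $\bigcup_k\phi_k^{-1}(1)$. This contradicts Lemma \ref{l:fan} with $\Phi_k=\{\phi_k\}$.

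(ii) Suppose that $E$ is not quasibarrelled. Let $\{\chi_\beta\}_{\beta<\lambda}\subseteq E'$ be a strongly bounded set which is not equicontinuous and has the least possible cardinality $\lambda$. Set $p_0:=0$ and
\[
p_\alpha(x):=\sup_{\beta<\alpha}|\chi_\beta(x)|\qquad(0<\alpha\leq\lambda).
\]
The seminorms $p_\alpha$ with $\alpha<\lambda$ are continuous. The seminorm $p_\lambda$ is bounded on bounded sets and unbounded on every neighborhood of zero. So $U:=\{p_\lambda>1\}$ is remote, and $0$ lies in the closure of $\{p_\lambda>2\}$. It suffices to find families $\Phi_k$ as in Lemma \ref{l:fan} for which $A\supseteq\{p_\lambda>2\}$.

If $\lambda$ has a cofinal sequence $\{\alpha_k\}$, take $\Phi_k:=\{\theta\circ p_{\alpha_k}\}$.

If $\lambda$ has uncountable cofinality, we adapt Stone's construction of $\sigma$-discrete refinements \cite{Stone}. Let $\Phi_k$ consist of the functions
\[
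\phi_{k,\alpha}(x):=\theta\big(p_{\alpha+1}(x)\big)\cdot\theta\big(k(p_{\alpha+1}(x)-p_\alpha(x))\big)\qquad(\alpha<\lambda).
\]
They vanish outside $U$. If $p_\lambda(x)>2$ and $\alpha$ is the least ordinal with $|\chi_\alpha(x)|>2$, then $p_\alpha(x)\leq2<p_{\alpha+1}(x)$. Hence $\phi_{k,\alpha}(x)=1$ for large $k$.

To check compact-finiteness, fix $k$, a compact set $K$, and ordinals $\alpha_1<\alpha_2<\cdots$ below $\lambda$. Their supremum $\alpha$ is less than $\lambda$, so $p_\alpha$ is continuous. By Dini's theorem, $p_{\alpha_i}\to p_\alpha$ uniformly on $K$. As $p_{\alpha_i}\leq p_{\alpha_i+1}\leq p_\alpha$, the function $\phi_{k,\alpha_i}$ vanishes on $K$ for all large $i$. Thus $K$ meets only finitely many of the cozero sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Ck}]
Suppose first that $X$ has an infinite compact subset $K$. The restriction map sends the bounded set $\{f:|f|\leq1\}$ onto the unit ball of $C(K)$. So this set is not precompact, and Theorem \ref{t:general} applies. If all compact subsets of $X$ are finite, then $\CC(X)=C_p(X)$ carries its weak topology, and both assertions follow from Theorem \ref{t:main}.

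Now let $\varrho$ be a continuous metric on $X$. For each $n$, the $n$-Lipschitz functions on $(X,\varrho)$ bounded by $n$ form a compact subset of $\CC(X)$. The union of these sets is a subalgebra, which is dense by the Stone--Weierstrass theorem. By Tkachenko's theorem, $\sigma$-compact topological groups are ccc (see \cite[Section 5.3]{AT}). Hence $\CC(X)$ is ccc and has countable $o$-tightness.
\end{proof}

\section{Proof of Theorem \ref{t:example}}\label{s:example}

Fix an Aronszajn tree $T\subseteq\w^{<\w_1}$ (see \cite{Kunen}). Thus $T$ is closed under restrictions, each level $T_\alpha:=T\cap\w^\alpha$ is nonempty and countable, and $T$ has no uncountable chain. We write $\hgt t$ for the height of a node $t$, and $t|\alpha$ for its restriction to $\alpha$.

Give $T$ the interval topology, whose base consists of $\{\emptyset\}$ and the sets $\{u:s\subsetneq u\subseteq t\}$. It is Hausdorff, and nodes of successor height are isolated. For each $b\in\w^{<\w_1}$, the set $\{s\in T:s\subseteq b\}$ is clopen. It is compact if $b\in T$.

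Choose pairwise distinct points $r_\alpha$ $(\alpha<\w_1)$ in the Cantor set $2^\w$, and consider the closed subspace
\[
Y:=\{(s,r)\in T\times2^\w:\ r=r_\alpha\text{ whenever }\hgt s=\alpha+1\}
\]
of $T\times2^\w$. Let $X:=Y\cup A$, where $A=\{\infty_\alpha:\alpha<\w_1\}$ is a set of new points, and put
\[
K_\alpha:=(T_{\alpha+1}\times\{r_\alpha\})\cup\{\infty_\alpha\},\qquad B_t:=\{(s,r)\in Y:s\subseteq t\}\quad(t\in T).
\]
We declare $Y$ to be an open subspace of $X$. The basic neighborhoods of $\infty_\alpha$ are the cofinite subsets of $K_\alpha$ containing $\infty_\alpha$.

Each $B_t$ meets each $K_\alpha$ in at most one point. It follows that $X$ is Hausdorff. The sets $B_t$ and $K_\alpha$ are compact, open, metrizable and zero-dimensional, and they cover $X$. In particular, $X$ is locally compact.

Assign to $(s,r)$ the height $\hgt s$, and to $\infty_\alpha$ the height $\alpha+1$. The set $X_\delta$ of points of height at most $\delta$ is clopen. It is a countable union of sets $B_t$ and $K_\alpha$, so it is second countable and $\CC(X_\delta)$ is metrizable. For $b\in\w^{<\w_1}$ and $\beta<\w_1$, the set
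\[
I(b,\beta):=\{(s,r)\in Y:\ s\subseteq b,\ \hgt s>\beta\}
\]
is clopen in $X$, because it is clopen in $Y$ and meets each $K_\alpha$ in at most one point.

We need the following variant of a standard argument for Aronszajn trees.

\begin{lemma}\label{l:tree}
Let $S\subseteq\w_1$ be uncountable and $k\in\NN$. For each $\delta\in S$, let a tuple $t^\delta=(t^\delta_1,\dots,t^\delta_k)\in(T_\delta)^k$ and a countable ordinal $\delta^+>\delta$ be given. Then there are $\delta_0<\delta_1<\cdots$ in $S$, with supremum $\eta$, and $b_1,\dots,b_k\in\w^\eta\setminus T$ such that:
\begin{itemize}
\item $\delta_n^+<\eta$ for all $n$;
\item for each $\beta<\eta$, we have $t^{\delta_n}_i|\beta=b_i|\beta$ for all $i\leq k$ and all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $s\in(T_\beta)^k$ a \emph{large} tuple of height $\beta$ if $t^\delta$ extends $s$ for uncountably many $\delta\in S$. The tuple of roots is large, and restrictions of large tuples are large. Since the levels are countable, each large tuple has large extensions of all greater heights.

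Let $s$ be large and $i\leq k$. Then $s$ has two large extensions of equal height with distinct $i$th coordinates. Otherwise the $i$th coordinates of its large extensions would form an uncountable chain. Fix such a pair for each $(s,i)$. Fix also $\delta(s)\in S$, greater than the height of $s$, such that $t^{\delta(s)}$ extends $s$.

There are only countably many tuples below any countable height. So there is a limit ordinal $\eta<\w_1$ with the following property: for each large $s$ of height less than $\eta$, the chosen pairs have height less than $\eta$, and $\delta(s)^+<\eta$. Let $\{\eta_n\}_{n\in\w}$ increase to $\eta$, and list $\{1,\dots,k\}\times T_\eta$ as $\{(i_n,v_n)\}_{n\in\w}$.

Let $s_0$ be the tuple of roots. Given a large $s_n$ of height less than $\eta$, take a member of the pair chosen for $(s_n,i_n)$ whose $i_n$th coordinate is not a restriction of $v_n$. Extend it to a large tuple $s_{n+1}$ whose height lies strictly between $\max\{\eta_n,\delta(s_n)\}$ and $\eta$.

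Put $\delta_n:=\delta(s_n)$, and let $b_i$ be the union of the $i$th coordinates of the tuples $s_n$. Then $b_i$ differs from every node of $T_\eta$. The other assertions are clear from the construction.
\end{proof}

Call a map $X\to\QQ^2$ \emph{simple} if it is locally constant and has compact support. There are only countably many simple maps supported in a given $X_\delta$. Let $\Delta$ be the diagonal of $\IR^2$.

\begin{lemma}\label{l:key}
For each limit ordinal $\delta<\w_1$, let $C_\delta\subseteq X$ be compact, and let $F_\delta$ be a simple map with $F_\delta(X_\delta)\subseteq\Delta$. Let $\gamma<\w_1$. Then there are limit ordinals $\delta_n$ and continuous maps $G_n,G:X\to\IR^2$ such that:
\begin{enumerate}
\item[{\rm(i)}] $G_n=F_{\delta_n}$ on $C_{\delta_n}$, and $G_n\to G$ uniformly on compact sets;
\item[{\rm(ii)}] $G(X_\gamma\cup A)\subseteq\Delta$;
\item[{\rm(iii)}] if $F_\delta(A)\subseteq\Delta$ for all $\delta$, then $G(X)\subseteq\Delta$.
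\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Uniformization of the data.} Enlarging $C_\delta$, we may assume that
\[
C_\delta=\bigcup_{t\in N_\delta}B_t\ \cup\bigcup_{\alpha\in M_\delta}K_\alpha,
\]
where $N_\delta\subseteq T$ and $M_\delta\subseteq\w_1$ are finite and $N_\delta\cap T_\delta\neq\emptyset$. The map $F_\delta$ is constant on a cofinite subset of each $K_\alpha$ containing $\infty_\alpha$. So, adding finitely many nodes to $N_\delta$, we may also assume that
\begin{equation}\label{e:column}
F_\delta(x)=F_\delta(\infty_\alpha)\quad\text{for all }\alpha\in M_\delta\text{ and }x\in K_\alpha\setminus\bigcup_{t\in N_\delta}B_t.
\end{equation}

List without repetitions the nodes $t|\delta$, where $t\in N_\delta$ and $\hgt t\geq\delta$, as $t^\delta_1,\dots,t^\delta_k$. Define locally constant maps $h^\delta_i:2^\w\to\QQ^2\cap\Delta$ by $h_i^\delta(r):=F_\delta(t^\delta_i,r)$. Since the points $r_\alpha$ are distinct, there is a locally constant map $h^\delta:2^\w\to\QQ^2$ such that
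\[
h^\delta(r_\alpha)=F_\delta(\infty_\alpha)\qquad(\alpha\in M_\delta).
\]
If $F_\delta(A)\subseteq\Delta$, we choose $h^\delta$ with values in $\Delta$.

For each limit $\delta>\gamma$, choose $\rho$ with $\gamma\leq\rho<\delta$ such that:
\begin{enumerate}
\item[(a)] $M_\delta\cap\delta\subseteq\rho$, and the nodes of $N_\delta$ of height less than $\delta$ have height at most $\rho$;
\item[(b)] the nodes $t^\delta_i|\rho$ are pairwise distinct;
\item[(c)] $F_\delta(s,r)=h^\delta_i(r)$ for all $(s,r)\in I(t^\delta_i,\rho)$.
\end{enumerate}
Condition (c) holds for large $\rho<\delta$ because $F_\delta$ is locally constant and $2^\w$ is compact.

By the pressing down lemma, $\rho$ is the same for uncountably many $\delta$. For a fixed $\rho$, there are only countably many possibilities for the data
\[
k,\qquad t^\delta_i|\rho,\qquad h_i:=h^\delta_i,\qquad h:=h^\delta,\qquad F_*:=F_\delta|_{X_\rho}.
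\]
So there is an uncountable set $S$ on which $\rho$ and these data do not depend on $\delta$. Choose $\delta^+>\delta$ with $C_\delta\subseteq X_{\delta^+}$, and let $\delta_n$, $\eta$ and $b_1,\dots,b_k$ be given by Lemma \ref{l:tree}.

\smallskip
\emph{Step 2. Definition of $G$ and $G_n$.} List $T_\eta$ without repetitions as $u_0,u_1,\dots$. No $b_i$ belongs to $T_\eta$. Hence there are ordinals $\beta_j$ with $\rho\leq\beta_j<\eta$ such that
\begin{equation}\label{e:split}
u_j|\beta_j\neq b_i|\beta_j\quad(i\leq k),\qquad u_j|\beta_j\neq u_l|\beta_j\quad(l<j).
\end{equation}
If $T_\eta$ is infinite, we also require that $\beta_j\to\eta$. By (b) and \eqref{e:split}, the clopen sets
\[
X_\rho,\qquad I(b_i,\rho),\qquad I(u_j,\beta_j)
\]
are pairwise disjoint.

They also form a locally finite family. Indeed, they lie in the clopen set $X_\eta$, which is covered by the open sets $X_\beta$ $(\beta<\eta)$ and $B_{u_l}$. Each such $X_\beta$ meets only finitely many sets $I(u_j,\beta_j)$, and $B_{u_l}$ misses $I(u_j,\beta_j)$ for $j>l$.

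Hence the following map is continuous:
\[
G(x):=\begin{cases}
F_*(x),&x\in X_\rho,\\
h_i(r),&x=(s,r)\in I(b_i,\rho),\\
h(r),&x=(s,r)\in I(u_j,\beta_j),\\
0,&\text{otherwise}.
\end{cases}
\]
The maps $F_*$ and $h_i$ take values in $\Delta$, and the sets $I(u_j,\beta_j)$ miss $X_\gamma\cup A$. This gives (ii), and (iii) follows from the choice of $h$.

Let $G_n$ be equal to $F_{\delta_n}$ on the clopen set $C_{\delta_n}$, and to $G$ elsewhere. Then $G_n$ is continuous.

\smallskip
\emph{Step 3. Convergence.} Since $C_{\delta_n}\subseteq X_\eta$, we have $G_n=G$ outside $X_\eta$. So it suffices to show that, on each set $X_\beta$ $(\rho\leq\beta<\eta)$ and on each set $B_{u_j}$, the maps $G_n$ and $G$ coincide for all large $n$.

Fix $\beta$, and let $n$ be so large that $\delta_n>\beta$ and $t^{\delta_n}_i|\beta=b_i|\beta$ for all $i$. On $X_\rho$ we have $F_{\delta_n}=F_*=G$. By (a), each point of $(C_{\delta_n}\cap X_\beta)\setminus X_\rho$ is a pair $(s,r)$ which lies, for some $i$, in
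\[
I(t^{\delta_n}_i,\rho)\cap X_\beta=I(b_i,\rho)\cap X_\beta.
\]
At such a point, (c) gives $F_{\delta_n}(s,r)=h_i(r)=G(s,r)$. Thus $G_n=G$ on $X_\beta$.

Now fix $j$, and take $n$ as above for $\beta=\beta_j$. It remains to consider a point $(s,r)\in B_{u_j}\cap C_{\delta_n}$ of height greater than $\beta_j$. This point lies in $I(u_j,\beta_j)$. By (a) and \eqref{e:split}, it belongs to no $B_t$ with $t\in N_{\delta_n}$. So it lies in $K_\alpha$ for some $\alpha\in M_{\delta_n}$, and $r=r_\alpha$. Now \eqref{e:column} gives
\[
F_{\delta_n}(s,r)=F_{\delta_n}(\infty_\alpha)=h(r_\alpha)=G(s,r).
\]
Thus $G_n=G$ on $B_{u_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Put $E:=\CC(X)$.

\emph{The $o$-tightness of $E$ is uncountable.} Consider the open sets
\[
U_\alpha:=\{f\in E:\ f>1\text{ on }K_\alpha\}\qquad(\alpha<\w_1).
\]
Each compact subset of $X$ misses some $K_\alpha$, and $2\cdot\mathbf 1_{K_\alpha}\in U_\alpha$. Hence $0$ lies in the closure of $\bigcup_\alpha U_\alpha$. On the other hand, if $t\in T_\delta$, then $B_t$ meets $K_\alpha$ for every $\alpha<\delta$. So the neighborhood $\{f:|f|<1\text{ on }B_t\}$ of zero misses $\bigcup_{\alpha<\delta}U_\alpha$.

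\smallskip
\emph{The space $E$ is Ascoli.} Let $\KK$ be a nonempty compact subset of $\CC(E)$. We must show that the pseudometric
\[
d(f,g):=\sup_{\phi\in\KK}|\phi(f)-\phi(g)|
\]
is continuous on $E\times E$. It is lower semicontinuous. If $f_n\to f$ in $E$, then $d(f_n,f)\to0$, by the Ascoli theorem for the compact space $\{f_n\}_n\cup\{f\}$. So $d$ is also sequentially continuous. We identify a pair $(f,g)$ with a map $F:X\to\IR^2$ and write $d(F)$ for $d(f,g)$.

We shall use the following approximation property.
\begin{itemize}
\item[$(*)$] Let $Z\subseteq X$, and let $F$ be continuous with $F(Z)\subseteq\Delta$ and $d(F)>\e$. Then there are a simple map $F'$ with $F'(Z)\subseteq\Delta$ and a compact set $C$ such that $d(H)>\e$ for every continuous $H$ which equals $F'$ on $C$.
\end{itemize}
Indeed, by lower semicontinuity there is a compact open set $C$ such that $d(H)>\e$ for all $H$ sufficiently close to $F$ on $C$. Divide $C$ into finitely many clopen pieces on which $F$ has small oscillation. On each piece, let $F'$ be a nearby rational constant, chosen in $\Delta$ if the piece meets $Z$. Put $F'=0$ outside $C$. This proves $(*)$.

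\smallskip
\emph{Claim. There is $\delta<\w_1$ such that $d(F)=0$ whenever $F(X_\delta)\subseteq\Delta$.}

Suppose not. The sets $X_\delta$ increase, and $\w_1$ has uncountable cofinality. So there is one $\e>0$ such that, for every $\delta$, some $F$ satisfies $F(X_\delta)\subseteq\Delta$ and $d(F)>\e$. Apply $(*)$ with $Z=X_\delta$ to obtain $F_\delta$ and $C_\delta$. By Lemma \ref{l:key} and the sequential continuity of $d$, for every $\gamma<\w_1$ there is a continuous map $G^\gamma$ with
\[
G^\gamma(X_\gamma\cup A)\subseteq\Delta\qquad\text{and}\qquad d(G^\gamma)\geq\e.
\]

Now apply $(*)$ to each $G^\gamma$, with $Z=X_\gamma\cup A$ and with $\e/2$ in place of $\e$. The resulting simple maps satisfy the assumption in (iii) of Lemma \ref{l:key}. A second application of that lemma gives a continuous map $G$ with $G(X)\subseteq\Delta$ and $d(G)\geq\e/2$. This is impossible, since $d$ vanishes on pairs $(f,f)$. The claim is proved.

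\smallskip
Let $\delta$ be as in the claim, and set $\pi(f):=f\cdot\mathbf 1_{X_\delta}$. Then $d(f,\pi f)=0$, and hence $d(f,g)=d(\pi f,\pi g)$ for all $f,g\in E$. The map $\pi$ is continuous, and its range is isomorphic to the metrizable space $\CC(X_\delta)$. On this range the sequentially continuous pseudometric $d$ is continuous. Therefore $d$ is continuous on $E\times E$, and $\KK$ is equicontinuous.
\end{proof}

\end{document}
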